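\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=.9in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ff}[2]{#1\!\downarrow_{#2}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\pt}{\tilde p}
\newcommand{\ze}{\zeta}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}

\begin{document}

\title{Limit laws for the roots of descent and peak polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The descent polynomial $d(I;n)$ counts the permutations of length $n$ with descent set $I$. Its roots are known to lie in a disc of radius $m=\max I$. We determine their asymptotic position as $m\to\infty$, uniformly over all $I$. Almost all of them are real and evenly spread from $0$ to $m$, except that certain ascending runs push roots off the axis onto explicit ovals. A run does so precisely when it fills more than half of what remains of the pattern and the remaining run lengths have less than one bit of entropy. We classify the limit laws that result and show that peak polynomials have the same ones, subject to a parity rule. We also prove that a random descent polynomial has a bounded expected number of nonreal roots, and that a positive proportion have none. Finally, the closure of the set of all roots of all descent polynomials is obtained by adjoining the lines $\Rp z=-1,0,1,\dots$.
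\end{abstract}

\section{Introduction}
\label{sec:int}

Throughout, $I$ is a nonempty finite set of positive integers and $m=\max I$. We write $[n]=\{1,\dots,n\}$, use $[a,b]$ and $(a,b]$ for intervals of integers when the context is discrete, and put $\ff zk=z(z-1)\cdots(z-k+1)$. Logarithms are natural.

A permutation $\pi=\pi_1\dots\pi_n\in\fS_n$ has a {\em descent} at $i$ if $\pi_i>\pi_{i+1}$. For $n>m$, let $d(I;n)$ be the number of $\pi\in\fS_n$ whose set of descents is $I$, and let $d(\emptyset;n)=1$. MacMahon~\cite{mac} showed that $d(I;n)$ is a polynomial in $n$, the {\em descent polynomial}. Its degree is $m$. Two examples are
$$
d([m];z)=\binom{z-1}{m}\qquad\text{and}\qquad d(\{m\};z)=\binom zm-1.
$$
The roots of the first are $1,\dots,m$, while the second has at most two real roots. We will explain this difference and describe everything that can happen in between.

The study of these roots was begun by Diaz-Lopez, Harris, Insko, Omar, and Sagan~\cite{dhios}. They showed that every element of $I$ is a root, and they conjectured the following bounds, since proved by Bencs and by Jiradilok and McConville.

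\begin{thm}[\cite{ben,jm}]
\label{th:known}
Every root of $d(I;z)$ satisfies $|z|\le m$ and $\Rp z\ge-1$.
\end{thm}

Jiradilok and McConville remark that this region appears to be much too large when $m$ is large. The only limit theorem we know of is due to Bencs and is recorded in~\cite[Section 6]{dhios}. It says that if a fixed set is extended by more and more consecutive descents, then the roots approach integers.

There is a parallel story for {\em peaks}, which are indices $i$ with $\pi_{i-1}<\pi_i>\pi_{i+1}$. A {\em peak set} will mean a nonempty finite set $S$ of integers greater than $1$, no two consecutive; when discussing $S$ we let $m=\max S$. Billey, Burdzy, and Sagan~\cite{bbs} proved that for $n>m$ the number of $\pi\in\fS_n$ whose set of peaks is $S$ equals $2^{n-\#S-1}p(S;n)$, where the {\em peak polynomial} $p(S;z)$ has degree $m-1$. Billey, Fahrbach, and Talmage~\cite{bft} found many of its integer roots and plotted the others in examples.

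To state our results we need a family of curves. Let
$$
u(\ze)=1+\int_0^1\log|\ze-t|\,dt\qquad\text{and}\qquad \eta(y)=-y\log y-(1-y)\log(1-y).
$$
On the real line $u$ is symmetric about $1/2$, is decreasing to the left of that point, and equals $-\eta$ on $[0,1]$. It also increases strictly with $|\Ip\ze|$. Given $0\le h<\log2$, define $y=y(h)\in[0,1/2)$ by $\eta(y)=h$. Then $\{u=-h\}$ is a closed curve through $y$ and $1-y$ whose interior $\{u<-h\}$ lies in the strip $y<\Rp\ze<1-y$. For $0<\nu\le1$, the {\em oval} $\cO(\nu,h)$ is the image of this curve under $\ze\mapsto1-\nu+\nu\ze$.

A {\em profile} is a sequence $P$ of such pairs $(\nu_i,h_i)$, which may be empty, finite, or infinite, whose consecutive terms satisfy
\begin{equation}
\label{eq:profile}
\nu_{i+1}<\frac{\nu_i}2\qquad\text{and}\qquad h_i\ge\eta\left(\frac{\nu_{i+1}}{\nu_i}\right)+\frac{\nu_{i+1}}{\nu_i}\,h_{i+1}.
\end{equation}
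These conditions give $y(h_i)\nu_i\ge\nu_{i+1}$, so the ovals of $P$ are arranged from left to right with disjoint interiors. Their total width is
$$
\omega(P)=\sum_i\nu_i\,(1-2y(h_i)).
$$
Let $\mu_P$ be Lebesgue measure on the part of $[0,1]$ outside the ovals, together with the measure
$$
\frac1{2\pi}\left|\log\frac{\ze-1+\nu_i}{\ze-1}\right|\,|d\ze|
$$
on each oval $\cO(\nu_i,h_i)$, using the principal logarithm. We will see that $\mu_P$ has total mass one.

Next we attach profiles to descent sets and peak sets. A {\em marked composition} is a division of $[m]$ into intervals $(a,e]$, called {\em parts}, some of which are marked. The numbers $a$ and $e$ that occur are its {\em cut points}. For a cut point $a<m$, let
$$
N_a=m-a\qquad\text{and}\qquad H_a=-\sum_r\frac r{N_a}\log\frac r{N_a},
$$
where $r$ runs over the lengths of the parts contained in $(a,m]$. Call a part $(a,e]$ {\em dominant} if $e-a>N_a/2$. The {\em profile} of the composition lists the pairs $(N_a/m,H_a)$, from left to right, over the marked dominant parts $(a,e]$ with $H_a<\log2$.
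\begin{itemize}
\item For a descent set $I$, the parts are the {\em runs}, that is, the maximal intervals of $[m]$ contained in $I$ or disjoint from $I$. The runs disjoint from $I$ are {\em ascending}, and they are the marked ones. Denote the profile by $P(I)$.
\item For a peak set $S$, the cut points are the elements of $S\cup\{0\}$, and a part is marked if every later part has even length. Denote the profile by $P(S)$.
\end{itemize}

Here is our main result. Roots are always counted with multiplicity.

\begin{thm}
\label{th:main}
The following hold as $m\to\infty$, uniformly over all $I$ with $\max I=m$. Let $z_1,\dots,z_m$ be the roots of $d(I;z)$.
\begin{enumerate}
\item For every continuous function $\phi$ on $\mathbb C$,
$$
\frac1m\sum_j\phi(z_j/m)-\int\phi\,d\mu_{P(I)}\to0.
$$
\item The Hausdorff distance between $\{z_1/m,\dots,z_m/m\}$ and the support of $\mu_{P(I)}$ tends to $0$.
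\item The number of nonreal roots is $\omega(P(I))\,m+o(m)$. Among the $j\in[m]$ with $j/m$ outside the ovals, all but $o(m)$ lie within $1/2$ of a real root.
\end{enumerate}
\end{thm}

\begin{thm}
\label{th:peak}
Statement 1 of Theorem~\ref{th:main} also holds for the roots of $p(S;z)$, uniformly over peak sets $S$, with $P(S)$ in place of $P(I)$.
\end{thm}

\begin{thm}
\label{th:class}
The measures $\mu_P$ are pairwise distinct. They are exactly the possible limits, as $m\to\infty$, of the empirical distribution of the roots of $d(I;m\ze)$. The same is true for $p(S;m\ze)$.
\end{thm}

To illustrate, let $I=\{\ell,m\}$ with $\ell/m\to\theta\in(0,1)$. The last ascending run gives the oval $\cO(1-\theta,0)$. The first gives $\cO(1,\eta(\theta))$ if $\theta>1/2$, and nothing otherwise. So the proportion of nonreal roots tends to $\max(\theta,1-\theta)$. The peak set $\{\ell,m\}$ has the same limit law if $m-\ell$ is even, but it loses the oval $\cO(1,\eta(\theta))$ if $m-\ell$ is odd. The descent sets $\{m-\lfloor m/10^i\rfloor : i\ge1\}$ produce an infinite chain of similar ovals.

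For most descent sets there are no large ovals, and then much more is true.

\begin{thm}
\label{th:typical}
There are absolute constants $C,c>0$ with the following properties. Choose $I$ uniformly at random among the sets with maximum $m$.
\begin{enumerate}
\item For each integer $L\ge100$, with probability at least $1-Ce^{-cL}$ there is a real root within $2^{-(m-j)}$ of every $j\in[0,m-L]$, and there are fewer than $L$ nonreal roots.
\item With probability at least $c$, all roots of $d(I;z)$ are real.
\end{enumerate}
\end{thm}

Our last theorem involves no rescaling. Sokal~\cite{sok} showed that chromatic roots are dense in the complex plane. Descent roots are very far from that.

\begin{thm}
\label{th:closure}
Let $\cZ$ be the set of all roots of all descent polynomials. The closure of $\cZ$ is the union of $\cZ$ and the vertical lines $\Rp z=k$ for integers $k\ge-1$. In particular, it is nowhere dense.
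\end{thm}

Our curves arise where two terms of an expansion balance. This mechanism goes back to Szeg\H o~\cite{sze} and to Beraha, Kahane, and Weiss~\cite{bkw}. The difficulty here is that the natural expansions of $d(I;z)$ have up to $m+1$ terms, which can cancel to an exponential degree. Section~\ref{sec:app} overcomes this with two estimates that hold for every $I$. Section~\ref{sec:ova} develops the properties of profiles. The first two statements of Theorem~\ref{th:main} are proved in Section~\ref{sec:roo}, and the third, along with Theorem~\ref{th:typical}, in Section~\ref{sec:real}. Accumulation points are the subject of Section~\ref{sec:acc}, and peak polynomials of Section~\ref{sec:peak}. Some open questions are collected in Section~\ref{sec:coq}.

\section{Two approximations}
\label{sec:app}

Fix $I$. We call the runs contained in $I$ {\em blocks}, and the elements of $[m]\setminus I$ {\em ascents}. For $i\in[m]$, let $\ell_i$ be the position of $i$ within its run, so that $\ell_i=1$ at the start of a run. Put $\ell_0=0$.

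As in~\cite{elr}, we model a permutation by independent random variables $X_1,X_2,\dots$ which are uniform on $[0,1]$. Let $p_k$ be the probability that $X_1\dots X_k$ has descent set $I\cap[k-1]$, and let
$$
p_0=1,\qquad q_i=p_i/p_{i+1}.
$$
Let $f_k$ be the density of $X_k$ restricted to that event, so that $f_k$ has total mass $p_k$. Then $f_1=1$, and $f_{k+1}(x)$ equals $\int_x^1f_k$ if $k\in I$ and $\int_0^xf_k$ otherwise.

Write $D_k(z)=d(I\cap[k];z)$. The recursion of~\cite[Proposition 2.1]{dhios} reads
\begin{equation}
\label{eq:rec}
D_k(z)=p_k\,\ff zk-D_{k-1}(z)\qquad(k\in I),
\end{equation}
while $D_k=D_{k-1}$ for $k\notin I$. Hence
\begin{equation}
\label{eq:newton}
d(I;z)=\sum_{k\in I\cup\{0\}}(-1)^{\#(I\cap(k,m])}\,p_k\,\ff zk .
\end{equation}
It follows that $d(I;k)=\pm D_k(k)$ for $k\in[0,m]$. This value is $0$ if $k\in I$ and $\pm k!\,p_k$ otherwise. So Lagrange interpolation gives
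\begin{equation}
\label{eq:lagrange}
\frac{d(I;z)}{\ff z{m+1}}=\sum_{k\in[0,m]\setminus I}\frac{\pm p_k}{(m-k)!\,(z-k)}.
\end{equation}

\begin{lem}
\label{lem:q}
For $i\in[0,m]$ we have $\ell_i\le q_i\le\ell_i+1$.
\end{lem}
\begin{proof}
We have $q_0=1$. Consider an ascending run starting at $s$; blocks are handled by the symmetry $x\mapsto1-x$. For $j$ from $0$ up to the length of the run,
$$
j!\,p_{s+j}=\int_0^1f_s(x)(1-x)^j\,dx .
$$
This is nonincreasing in $j$, so $q_{s+j-1}\ge j$. Since $s=1$ or $s-1\in I$, the function $f_s$ is nonincreasing. Therefore
$$
(j+1)!\,p_{s+j}=f_s(1)+\int_0^1\left(1-(1-x)^{j+1}\right)(-f_s'(x))\,dx
$$
is nondecreasing in $j$, so $q_{s+j-1}\le j+1$.
\end{proof}

For $k\in I$, let $s(k)$ be the first element of the block containing $k$, and put $s(0)=0$. Both of our approximations use the polynomials
$$
M_k(z)=p_k\,\frac{\ff z{k+1}}{z-s(k)}\qquad(k\in I\cup\{0\}).
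$$
Note that $M_0=D_0=1$. The first approximation controls the descents to the left of $z$.

\begin{lem}
\label{lem:left}
If $k\in I$ and $\Rp z\ge s(k)$, then $D_k(z)=\rho M_k(z)$ with
$$
|\rho-1|\le\frac1{1+\Rp z-s(k)}.
$$
\end{lem}
\begin{proof}
Let $s=s(k)$, $t=k-s+1$, and $g(v)=f_s(1-v)$. Then $g$ is nonincreasing, and $f_{k+1}(1-v)=v^{t-1}G(v)$, where
$$
G(v)=\int_0^vg(\tau)\frac{(1-\tau/v)^{t-1}}{(t-1)!}\,d\tau=v\int_0^1g(v\tau)\frac{(1-\tau)^{t-1}}{(t-1)!}\,d\tau .
$$
The first expression shows that $G$ is nondecreasing. The second shows that $G$ is a polynomial with $G(0)=0$ and $G(v)\ge vG(1)$ on $[0,1]$. Also $G(1)=f_{k+1}(0)=p_k$.

For an integer $n>k$, requiring $X_{k+1}<\dots<X_n$ gives
$$
\frac{D_k(n)}{\ff n{k+1}}=\int_0^1f_{k+1}(1-v)\,v^{n-k-1}\,dv=\int_0^1G(v)\,v^{n-s-1}\,dv .
$$
Both sides are rational in $n$, so we may replace $n$ by $z$. Integrating by parts, we find $D_k=\rho M_k$ with $\rho=1-p_k^{-1}\int_0^1v^{z-s}G'(v)\,dv$. If $\sigma=\Rp z-s>0$, the last integral has modulus at most
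$$
\int_0^1v^\sigma G'(v)\,dv=p_k-\sigma\int_0^1v^{\sigma-1}G(v)\,dv\le\frac{p_k}{1+\sigma}.
$$
The case $\sigma=0$ follows by continuity.
\end{proof}

The second approximation controls the descents to the right of $z$.

\begin{lem}
\label{lem:right}
Let $b$ be the first element of a block, and let $a$ be the preceding element of $I\cup\{0\}$. Suppose that $K\ge6$ and
\begin{equation}
\label{eq:far}
|z-i|\ge i-b+K\qquad\text{for all }i\in[b,m].
\end{equation}
Then $d(I;z)=\rho M_m(z)\pm D_a(z)$ with $|\rho-1|\le3/K$.
\end{lem}
\begin{proof}
For $k\in I$ with $k\ge b$, equation~\eqref{eq:rec} gives $D_k=T_k\pm D_a$, where $T_k$ collects the terms $p_i\ff zi$ with $i\ge b$. Both $T_k$ and $M_k$ are divisible by $\ff zb$, and the second quotient is nonzero at $z$ by~\eqref{eq:far}. Let $\rho_k$ be the ratio of the two quotients. Then $\rho_b=1$, and we prove $|\rho_k-1|\le3/K$ by induction.

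Suppose first that $k=s+j$, where $s=s(k)$ and $j\ge1$. From $T_k=p_k\ff zk-T_{k-1}$ we get $(z-k)\rho_k=z-s-q_{k-1}\rho_{k-1}$, that is,
$$
(z-k)(\rho_k-1)=(j-q_{k-1})-q_{k-1}(\rho_{k-1}-1).
$$
Since $\ell_{k-1}=j$, Lemma~\ref{lem:q} and~\eqref{eq:far} yield
$$
|\rho_k-1|\le\frac{1+3(j+1)/K}{j+K}\le\frac3K .
$$

Now suppose that $k>b$ starts a block. Let $[s,c]$ be the previous block and $t$ its length. Then $M_k=p_k\ff zk$, so
$$
|\rho_k-1|=|\rho_c|\,\frac{q_c}{|z-s|}\prod_{c<i<k}\frac{q_i}{|z-i|}.
$$
Here $|\rho_c|\le3/2$, $q_c\le t+1$, and $|z-s|\ge K$. The factor with $i=c+1$ is at most $2/(t+K)$, and the remaining factors are at most $1$. So again $|\rho_k-1|\le3/K$.
\end{proof}

To use the two lemmas together we will compare $M_a$ with $M_m$. For $a\in I\cup\{0\}$ with $a<m$, the definitions give
\begin{equation}
\label{eq:ratio}
\left|\frac{M_a(z)}{M_m(z)}\right|=\frac{q_a}{|z-s(a)|}\cdot\frac{|z-s(m)|}{|z-m|}\cdot Q_a(z),\qquad\text{where}\quad Q_a(z)=\prod_{a<i<m}\frac{q_i}{|z-i|}.
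\end{equation}

\section{Ovals}
\label{sec:ova}

The {\em potential} of a compactly supported probability measure $\mu$ is $V(\ze)=\int\log|\ze-w|\,d\mu(w)$. We use the following standard facts; see~\cite{ran,st}. The function $V$ is subharmonic and $\mu=\frac1{2\pi}\Delta V$, so $\mu$ is determined by the values of $V$ almost everywhere. If measures supported in a fixed compact set converge weakly, then their potentials $V_n$ converge to the potential $V$ of the limit in $L^1_{\rm loc}$. Moreover,
\begin{equation}
\label{eq:usc}
\limsup V_n(\ze_n)\le V(\ze)\qquad\text{whenever }\ze_n\to\ze.
\end{equation}

\begin{lem}
\label{lem:pot}
For every profile $P$, the measure $\mu_P$ is a probability measure with potential
$$
V_P(\ze)=u(\ze)-1+\sum_i\nu_i\max\left\{0,\ -h_i-u\left(\frac{\ze-1+\nu_i}{\nu_i}\right)\right\}.
$$
\end{lem}
\begin{proof}
The function $u-1$ is the potential of Lebesgue measure on $[0,1]$, and off that segment $|\nabla u|=|\log(\ze/(\ze-1))|$. Consider the continuous subharmonic function $\max\{u,-h\}$. Its Laplacian agrees with that of $u$ outside $\cO(1,h)$ and vanishes inside. On the oval it has no atoms, and its density is the jump $|\nabla u|$ in the normal derivative. After rescaling, we see that the $i$th summand removes Lebesgue measure from the inside of $\cO(\nu_i,h_i)$ and adds the prescribed measure on that oval. The series converges uniformly and has compact support. Thus $\frac1{2\pi}\Delta V_P=\mu_P$, and $V_P(\ze)-\log|\ze|\to0$ at infinity, which proves the lemma.
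\end{proof}

Now consider a marked composition. Splitting the sum defining $H_a$ at a later cut point $a'<m$ gives
\begin{equation}
\label{eq:group}
H_a\ge\eta\left(\frac{N_{a'}}{N_a}\right)+\frac{N_{a'}}{N_a}H_{a'} .
\end{equation}
Each dominant part more than halves $N_a$. So the profile of a marked composition does satisfy~\eqref{eq:profile}, and the $i$th marked dominant part has $N_a\le2^{1-i}m$.

Call a sequence of marked compositions with $m\to\infty$ {\em settled} if the following holds for each $i$. For the $i$th marked dominant part $(a,e]$, the ratio $N_a/m$ has a limit $\nu_i$, and if $\nu_i>0$ then $H_a$ has a limit $h_i\in[0,\infty]$. Here we take $N_a=0$ when there is no $i$th such part. By a diagonal argument, every sequence has a settled subsequence. Discarding the pairs with $\nu_i=0$ or $h_i\ge\log2$ leaves a profile $P$, the {\em limit profile}. Indeed, \eqref{eq:group} passes to the limit, and $\nu_{i+1}=\nu_i/2$ is excluded because $\eta(1/2)=\log2$.

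An oval depends continuously on $(\nu,h)$, and it shrinks to a real point as $\nu\to0$ or $h\to\log2$. Also, the ovals of large index are uniformly close to $1$. So along a settled sequence the potentials, measures, supports, and total widths of the individual profiles converge to those of $P$. {\em It therefore suffices to prove Theorems~\ref{th:main} and~\ref{th:peak} along a settled sequence, with the limit profile $P$ in place of $P(I)$ or $P(S)$.}

The next lemma serves for both descents and peaks. Let $\ell_i$ be the position of $i$ within its part. Call $q_1,\dots,q_m$ {\em weights} if $1\le q_i\le\ell_i+8$ and the product of the $q_i$ over any part of length $r$ lies between $r!$ and $8(r+1)!$. By Lemma~\ref{lem:q}, the numbers $q_i$ of Section~\ref{sec:app} are weights. Define $Q_a$ as in~\eqref{eq:ratio}.

\begin{lem}
\label{lem:Q}
Take a settled sequence with weights and with limit profile $P$. Let $a$ be a cut point and $z$ a complex number, both depending on $m$, with $z/m\to\ze$.
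\begin{enumerate}
\item Suppose $N_a/m\to\nu>0$ and $H_a\to h\in[0,\infty]$, and put $\ze'=(\ze-1+\nu)/\nu$. If $z$ is at distance at least $1/2$ from the integers, then
$$
\frac1m\log Q_a(z)\to-\nu\,(h+u(\ze')).
$$
Without that assumption, the right side is still a lower bound for the limit inferior.
\item Suppose $\ze$ is not real and is neither on nor inside an oval of $P$. Suppose also that $a\le m-2$ and $\Rp z\le e+2$, where either $e=a$ or $(a,e]$ is a marked part. Then $Q_a(z)\to0$.
\item Suppose $\ze$ is inside the oval of $P$ coming from the part $(a,e]$. Then there is $\delta>0$ such that $a+\delta m\le\Rp z\le e-\delta m$ for large $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $N=N_a$. For statement 1, let $\Lambda=\sum\log(r+1)$, summed over the lengths of the parts in $(a,m]$. By Stirling's formula,
$$
\sum_{a<i<m}\log q_i=N\log N-N-NH_a+O(\Lambda+\log m).
$$
We always have $\Lambda\le N$. If $H_a$ is bounded then $\Lambda=o(N)$. Indeed, for any fixed $R$ the parts of length at most $R$ have total length at most $NH_a/\log(N/R)$, and the others contribute at most $N\log(R+1)/R$ to $\Lambda$. Next, $\log|z-t|$ is monotone in $t$ on each side of $\Rp z$, so comparison with an integral gives
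\begin{equation}
\label{eq:stirling}
\sum_{a<i<m}\log|z-i|=N\log N-N+Nu\left(\frac{z-a}N\right)+O(\log m)
\end{equation}
when $z$ is at distance at least $1/2$ from the integers. For general $z$ the same holds with $\le$. Subtracting proves statement 1.

For statement 2, we may pass to a subsequence along which $N/m\to\nu$, $H_a\to h$, and $(e-a)/N\to\theta$. If $\nu=0$, then $Q_a(z)$ is a nonempty product of factors bounded by $(N+8)/|\Ip z|=o(1)$. Otherwise it is enough to show $h+u(\ze')>0$. We have $\Rp\ze'\le\theta$, and $h\ge\eta(\theta)$ by~\eqref{eq:group}. If $\theta\le1/2$, then
$$
u(\ze')>u(\Rp\ze')\ge u(\theta)=-\eta(\theta)\ge-h.
$$
If $\theta>1/2$, then $(a,e]$ is a marked dominant part of bounded index. So either $h\ge\log2$, in which case $u(\ze')>u(1/2)\ge-h$, or $\cO(\nu,h)$ is an oval of $P$ and the hypothesis on $\ze$ applies.

In statement 3, any limit $\theta$ of $(e-a)/N$ satisfies $\theta\ge1/2$ and $\eta(\theta)\le h$. Hence $\theta\ge1-y(h)$, whereas $y(h)<\Rp\ze'<1-y(h)$.
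\end{proof}

We finish the section by showing that the conditions~\eqref{eq:profile} are the only constraints.

\begin{prop}
\label{prop:realize}
Every profile is the limit profile of a settled sequence of descent sets, and also of a settled sequence of peak sets.
\end{prop}
\begin{proof}
Suppose first that the profile has $n$ terms. Put $\nu_{n+1}=h_{n+1}=0$ and
$$
\delta_i=\nu_ih_i-\nu_i\,\eta(\nu_{i+1}/\nu_i)-\nu_{i+1}h_{i+1}\ge0 .
$$
For large even $m$, choose cut points $a_i=(1-\nu_i)m+O(1)$, with $a_{n+1}=m$. Fill $(a_i,a_{i+1}]$ with one long part followed by short parts, of length $1$ or $2$, whose total length is $\delta_im/\log m+O(1)$. Fill $(0,a_1]$ with short parts as well. For a descent set, we can arrange that the long parts are ascending runs and that $m\in I$. For a peak set, we make all parts even.

The long parts are marked and dominant, and a short part is dominant only when $N_a\le3$. For $j\ge i$, the short parts in $(a_j,a_{j+1}]$ contribute $\delta_jm+o(m)$ to $N_{a_i}H_{a_i}$. Therefore
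$$
\frac{N_{a_i}H_{a_i}}m\to\sum_{j\ge i}\left(\nu_j\,\eta(\nu_{j+1}/\nu_j)+\delta_j\right)=\nu_ih_i,
$$
as required. For an infinite profile, use its first $n$ terms and let $n$ grow slowly enough with $m$.
\end{proof}

\section{The distribution of the roots}
\label{sec:roo}

\begin{proof}[Proof of Theorem~\ref{th:main}, statements 1 and 2]
Take a settled sequence of descent sets with limit profile $P$. The potential of the empirical distribution of the numbers $z_j/m$ is
$$
V_m(\ze)=\frac1m\log\frac{|d(I;m\ze)|}{p_m\,m^m}.
$$
Let $z/m\to\ze$, where $\ze$ is either nonreal and outside all the ovals, or inside an oval. We will show that $d(I;z)\ne0$ for large $m$, and that $V_m(z/m)\to V_P(\ze)$ if $\ze$ is not real.

Let $a$ be the last element of the last block that starts at or before $\Rp z-1$, or $a=0$ if there is none. By Lemma~\ref{lem:left}, $D_a(z)=\rho'M_a(z)$ with $|\rho'-1|\le1/2$. If $a=m$, this already says $d(I;z)=\rho'M_m(z)$. Otherwise the next block starts at some $b>\Rp z-1$, and we claim that~\eqref{eq:far} holds with $K=6$ for large $m$. If $\ze$ is not real, this is because $|\Ip z|$ has order $m$ and, for $b<i\le m$,
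$$
|z-i|^2\ge(i-b-1)^2+|\Ip z|^2\ge(i-b+6)^2 .
$$
If $\ze$ is inside an oval, then Lemma~\ref{lem:Q}(3) shows that $(a,b-1]$ is the run producing that oval and that $\Rp z\le b-6$. So Lemma~\ref{lem:right} gives
\begin{equation}
\label{eq:two}
d(I;z)=\rho M_m(z)\pm\rho'M_a(z),\qquad|\rho-1|,\ |\rho'-1|\le1/2 .
\end{equation}

Suppose $\ze$ is nonreal and outside the ovals. The first two factors in~\eqref{eq:ratio} are bounded, and $Q_a(z)\to0$ by Lemma~\ref{lem:Q}(2) with $e=b-1$. So, whether or not $a=m$, the ratio $|d(I;z)/M_m(z)|$ is bounded away from $0$ and $\infty$. By~\eqref{eq:stirling}, $V_m(z/m)\to u(\ze)-1=V_P(\ze)$.

Suppose instead that $\ze$ is inside $\cO(\nu,h)$. Then $M_a(z)\ne0$, and the first two factors in~\eqref{eq:ratio} lie between two fixed powers of $m$. By Lemma~\ref{lem:Q}(1), the second term of~\eqref{eq:two} is exponentially larger than the first, so $d(I;z)\ne0$. If $\ze$ is not real, the same lemma gives
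$$
V_m(z/m)\to u(\ze)-1-\nu(h+u(\ze'))=V_P(\ze).
$$

In particular, $V_m\to V_P$ almost everywhere. By Theorem~\ref{th:known}, all the $z_j/m$ lie in the closed unit disc. So any weak limit of their distributions has potential $V_P$ and equals $\mu_P$. This is statement 1.

By Theorem~\ref{th:known} again, every real limit point of the $z_j/m$ lies in $[0,1]$. Combined with the nonvanishing just proved, this puts all their limit points in the support of $\mu_P$. Conversely, by statement 1, any neighborhood of a point of the support contains some $z_j/m$ for all large $m$. Statement 2 follows.
\end{proof}

\section{Real roots}
\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{th:main}, statement 3]
We keep the settled sequence of the previous section. The real line is closed and has $\mu_P$-measure $1-\omega(P)$. So by statement 1 there are at most $(1-\omega(P))m+o(m)$ real roots. It remains to find a real root in $(j-\frac12,j+\frac12)$ for all but $o(m)$ of the $j$ with $j/m$ outside the ovals.

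Elements of $I$ are themselves roots, so let $j$ lie in an ascending run $(a,e]$, and put $b=e+1$. The polynomial $M_m$ changes sign between $j-\frac12$ and $j+\frac12$. It is thus enough to show that $d(I;x)$ has the sign of $M_m(x)$ for $x=j\pm\frac12$.

Let $\kappa$ be the number of blocks starting after $b$, and let $A$ be a large absolute constant. We discard the $j$ for which
$$
\kappa<A\log m\qquad\text{and}\qquad e-j<\sqrt{Am\log m}
$$
both hold. These lie in $O(\log m)$ runs, so there are $o(m)$ of them. For any other $j$, some block starts at or after $x+6$. Let $a'$ be the element of $I\cup\{0\}$ preceding the first such block. By Lemma~\ref{lem:right}, it suffices to prove $|D_{a'}(x)|<|M_m(x)|/2$. Equation~\eqref{eq:rec} and Lemma~\ref{lem:left} give
\begin{equation}
\label{eq:low}
|D_{a'}(x)|\le2|M_a(x)|+\sum_{k\in I\cap[b,a']}p_k\,|\ff xk| .
\end{equation}

For $i\ge b$ we have $q_i\le i-b+2$. If $i>b$ starts a block, then even $q_i\le2\le(i-b+2)/2$. At most two blocks start in $(b,a']$, and at most one starts at $m$. Hence
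\begin{equation}
\label{eq:save}
\prod_{i=k}^{m-1}q_i\le2^{3-\kappa}\prod_{i=k}^{m-1}(i-b+2)\qquad\text{if $k=b$ or $k\in[b,a']$.}
\end{equation}
The sum in~\eqref{eq:low} is empty unless $b<x+6$, in which case $\kappa\ge A\log m$. Since $|M_m(x)|\ge p_m|\ff xm|$ and $i-x\ge i-b+\frac12$, inequality~\eqref{eq:save} bounds each term of the sum by $O(m^{3/2})\,2^{-\kappa}|M_m(x)|$. So the sum is $o(|M_m(x)|)$.

Now we show that $M_a(x)=o(M_m(x))$. Suppose first that the run is not dominant, and write $N=N_a$. We have $\prod_{a<i<b}q_i\le(b-a)!$, and $\prod_{a<i<m}|x-i|\ge m^{-O(1)}(j-a)!\,(m-j)!$. So~\eqref{eq:ratio} and~\eqref{eq:save} give
$$
\left|\frac{M_a(x)}{M_m(x)}\right|\le m^{O(1)}\,2^{-\kappa}\binom N{j-a}\Big/\binom N{e-a}.
$$
Because $e-a\le N/2$, the ratio of binomial coefficients is at most
$$
\prod_{t=0}^{e-j-1}\left(1-\frac{2t}N\right)\le\exp\left(-\frac{(e-j)(e-j-1)}N\right).
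$$
As $j$ was not discarded, the resulting bound tends to $0$ when $A$ is large enough.

Finally, consider the dominant ascending runs. Those after the $i$th contain at most $m/2^i$ positions in total, so we may fix $i$, and we may assume $\nu_i>0$. Write $j=a+\xi N$. By Lemma~\ref{lem:Q}(1), the ratio~\eqref{eq:ratio} is exponentially small as long as $\xi$ stays away from the set $\{\eta\ge h_i\}$. If $h_i<\log2$, that set corresponds to the segment enclosed by the oval. Otherwise it has at most one point. So only $o(m)$ further values of $j$ outside the ovals are lost.
\end{proof}

Theorem~\ref{th:typical} will follow from two criteria that involve no limits. Both use Rouch\'e's theorem, together with the fact that if a disc centered on the real axis contains exactly one root, then that root is real.

\begin{prop}
\label{prop:rigid}
Let $L\ge100$ be an integer such that $50(\ell_i+1)\le\max(L,m-i)$ for all $i\in[m-1]$. Then for each $j\in[0,m-L]$ the disc $|z-j|<2^{-(m-j)}$ contains exactly one root of $d(I;z)$. In particular, fewer than $L$ roots are nonreal.
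\end{prop}
\begin{proof}
Let $D=m-j\ge L$ and $|z-j|=2^{-D}$. We compare~\eqref{eq:newton} with its leading term $p_m\ff zm$. For $1\le t\le m$, the ratio of $p_{m-t}|\ff z{m-t}|$ to $p_m|\ff zm|$ is
$$
\prod_{i=m-t}^{m-1}\frac{q_i}{|z-i|}.
$$
Each numerator is at most $\max(D,t)/50$, and $|z-i|\ge|i-j|/2$ for $i\ne j$. We use the bound $\ff nt\ge(n/e)^t$, valid for $0\le t\le n$. If $t<D$, the product of the denominators is at least $2^{-t}\ff{(D-1)}t\ge(D/8e)^t$. If $t\ge D$, it is at least
$$
2^{-D}\,2^{1-t}(D-1)!\,(t-D)!\ge2^{-D}\,4^{1-t}(t-1)!\ge2^{-D}(t/8e)^t .
$$
With $\lambda=8e/50<0.435$, the ratios therefore sum to at most $(\lambda+(2\lambda)^D)/(1-\lambda)<1$. So $d(I;z)$ has as many roots in the disc as $\ff zm$, namely one.
\end{proof}

For example, if no run is longer than $r$, then fewer than $50(r+1)$ roots are nonreal, however large $m$ may be. The second criterion extends Bencs's result~\cite{ben} that appending enough consecutive descents to a fixed set makes all roots real.

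\begin{prop}
\label{prop:allreal}
Let $\alpha=s(m)-1$. If $5(\ell_i+1)\le m-i$ for $0\le i<\alpha$, then $d(I;z)$ has only real roots.
\end{prop}
\begin{proof}
The last term of~\eqref{eq:lagrange} is the one with $k=\alpha$. Let $0\le j<\alpha$ and $|z-j|=1/2$. The term with $k=\alpha-t$, divided by the last term, has modulus
$$
\frac{|z-\alpha|}{|z-k|}\prod_{i=k}^{\alpha-1}\frac{q_i}{m-i}\le(1+2t)\,5^{-t}.
$$
These bounds sum to $7/8$ over $t\ge1$. So $d(I;z)$ has as many roots in $|z-j|<1/2$ as $\ff z{m+1}/(z-\alpha)$, namely one. This gives $\alpha$ real roots, and $\alpha+1,\dots,m$ are the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
For $i\in[m-1]$ and real $t$, the probability that $\ell_i+1>t$ is at most $2^{2-t}$. So the hypothesis of Proposition~\ref{prop:rigid} fails with probability at most
$$
\sum_{t\ge1}2^{2-\max(L,t)/50}=O(L\,2^{-L/50}).
$$
This proves statement 1.

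For statement 2 we may assume $m>41$, since $I=[m]$ handles small $m$. The event $[m-40,m]\subseteq I$ has probability $2^{-40}$. Independently of it, the inequality in Proposition~\ref{prop:allreal} holds for all $i<m-40$ with probability at least $1-\sum_{t>40}2^{2-t/5}>1/2$.
\end{proof}

\section{Accumulation points}
\label{sec:acc}

Here $z$ stays bounded while $m$ grows. We will use the classical estimate
\begin{equation}
\label{eq:gamma}
\binom zm\sim\frac{(-1)^m\,m^{-z-1}}{\Gamma(-z)},
\end{equation}
which holds uniformly on compact sets that avoid the nonnegative integers.

\begin{proof}[Proof of Theorem~\ref{th:closure}]
We first show that the lines lie in the closure of $\cZ$. Fix an integer $t\ge0$ and a nonreal $z_0$ with $\Rp z_0=t-1$. Take $I=[m-t,m]$, so that $m!\,p_m=\binom{m-1}t$. Lemma~\ref{lem:right} with $a=0$ and~\eqref{eq:gamma} give, uniformly near $z_0$,
$$
d(I;z)=(1+o(1))\,\frac{(-1)^m\,m^{t-1-z}}{t!\,\Gamma(-z)}+(-1)^{t+1}.
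$$
Substitute $z=z_0+w/\log m$. Along a subsequence, the right side converges locally uniformly in $w$ to $\gamma e^{-w}+(-1)^{t+1}$ for some $\gamma\ne0$. This function has zeros, so Hurwitz's theorem provides roots tending to $z_0$.

Conversely, suppose that roots $z$ of a sequence of polynomials $d(I;z)$ tend to $z_0$. By Theorem~\ref{th:known}, $\Rp z_0\ge-1$. We assume that $\Rp z_0$ is not an integer and prove $z_0\in\cZ$. This is clear if $m$ is bounded along a subsequence, so let $m\to\infty$. We pass to subsequences freely.

Fix an integer $B\ge\Rp z_0+7$. Let $a$ be the last element of the last block that starts before $B$, or $a=0$ if there is none. If $a<m$, then Lemma~\ref{lem:right} gives
\begin{equation}
\label{eq:root}
\rho M_m(z)=\pm D_a(z),\qquad|\rho-1|\le1/2 .
\end{equation}

{\em Case 1: $a$ is bounded.} We may assume that $J=I\cap[a]$ is fixed, so $M_m(z)$ is bounded by~\eqref{eq:root}. Let $\beta=m!\,p_m=d(I\cap[m-1];m)$. By~\eqref{eq:gamma},
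\begin{equation}
\label{eq:order}
|M_m(z)|\asymp\frac{\beta\,m}{s(m)}\,m^{-\Rp z-1}.
\end{equation}
Hence $\beta\le m^{O(1)}$. If a run starts at $s$, then Lemma~\ref{lem:q} gives
$$
\beta=\prod_{i=1}^{m-1}\frac{i+1}{q_i}\ge\prod_{i=s}^{m-1}\frac{i+1}{i-s+2}\ge\frac1m\binom ms .
$$
So there is a constant $K$ such that no run starts in $[K,m-K]$. We may therefore assume that the pattern of $I$ consists of a fixed beginning, one long run of a fixed type, and a fixed ending.

We claim that $\beta$ is then a polynomial in $m$. Complementing the permutations if necessary, suppose the long run is ascending. MacMahon's inclusion--exclusion formula~\cite[Theorem 2.3]{dhios} writes $\beta$ as a signed sum of a fixed number of multinomial coefficients. Each of them has just one part that varies with $m$, and the claim follows.

Moreover, either $s(m)$ or $m-s(m)$ is fixed. So~\eqref{eq:order} becomes $|M_m(z)|\asymp m^{n-\Rp z}$ for some integer $n$. This quantity is bounded and $\Rp z_0\ne n$, so it tends to $0$. Now~\eqref{eq:root} yields $d(J;z_0)=0$, and $z_0\in\cZ$.

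{\em Case 2: $a\to\infty$.} We show that this case cannot occur. We may assume that $s=s(a)$ and $I\cap[s]$ are fixed. Put $\alpha=s-1$ and
$$
Y=\frac{p_\alpha\,\ff z{a+1}}{(a-\alpha)!}\ne0 .
$$
In the expansion~\eqref{eq:lagrange} of $D_a$ there is a fixed number of terms, and the one with $k=\alpha$ dominates. Thus
\begin{equation}
\label{eq:Y}
D_a(z)\sim\pm\frac Y{z_0-\alpha}.
\end{equation}
In particular $D_a(z)\ne0$, so $a<m$, and hence $m\ge a+2$. Since $f_s$ is a fixed polynomial with $f_s(1)=p_\alpha$,
$$
p_{a+1}=\int_0^1f_s(x)\frac{x^{a-\alpha}}{(a-\alpha)!}\,dx\sim\frac{p_\alpha}{(a-\alpha+1)!}.
$$
Consequently
$$
M_m(z)\sim\frac Ya\cdot\frac{z-m}{z-s(m)}\prod_{a<i<m}\frac{z-i}{q_i}.
$$
The middle factor has modulus at least $1$, and so does each factor of the product, because $q_i\le i-a+1$.

If $m\ge a+3$, the first two factors of the product have order $a$. Then $|M_m(z)/Y|\to\infty$, contradicting~\eqref{eq:root} and~\eqref{eq:Y}. If $m=a+2$, then $\rho=1$ by~\eqref{eq:rec}. Also $q_{a+1}\to1$, since by Lemma~\ref{lem:q} the conditional probability of one more descent at $a+1$ is at most $1/(a-\alpha+1)$. So $M_m(z)\sim-Y$. Now~\eqref{eq:root} and~\eqref{eq:Y} force $z_0=\alpha\pm1$, which contradicts our assumption on $\Rp z_0$.

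Finally, the closure is a closed set of area zero, so it is nowhere dense.
\end{proof}

\section{Peak polynomials}
\label{sec:peak}

Fix a peak set $S$. For a cut point $a\in S\cup\{0\}$, let
$$
E_a(z)=2^{-\#(S\cap[a])}\,p(S\cap[a];z),
$$
where $p(\emptyset;z)=1$. For $k\ge1$, let $\pt_k$ be $2^{1-k}$ times the probability that $X_1\dots X_k$ has peak set $S\cap[k-1]$. Put $\pt_0=1$, and in this section let $q_i=\pt_i/\pt_{i+1}$. If $(a,b]$ is a part, then $E_a(j)=j!\,\pt_j$ for $j\in(a,b]$.

We need two identities from~\cite[Lemmas 3.2 and 4.2]{bft}. For $a=0$ they follow from the formula $p(\{b\};z)=\binom{z-1}{b-1}-1$ of~\cite{bbs}. In our notation they state that, for each part $(a,b]$,
\begin{align}
E_b(z)&=-\chi\,E_a(z)+\frac12\sum_{a<j<b}(-1)^{b-1-j}\,\pt_j\,\ff zj,\label{eq:prec}\\
E_b(j)&=-\frac12E_a(j)\qquad(a<j<b),\label{eq:pval}
\end{align}
where $\chi=1$ if $b-a$ is even and $\chi=0$ otherwise. The factor $\chi$ is the source of the parity rule.

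\begin{lem}
\label{lem:pint}
For $a\in S$ there is a nondecreasing function $F$ on $[0,1]$, with $F(1-v)=-F(v)$ and $F(1)=\pt_{a-1}/2$, such that
$$
E_a(z)=\ff za\int_0^1F(v)\,v^{z-a}\,dv\qquad(\Rp z\ge a).
$$
\end{lem}
\begin{proof}
Let $f$ be the density of $X_a$ restricted to the event that $X_1\dots X_{a-1}$ has peak set $S\cap[a-2]$ and $X_{a-1}<X_a$. Then $f$ is nondecreasing, $f(0)=0$, and $f(1)=2^{a-2}\pt_{a-1}$. Suppose $X_a=x$ and $r=n-a\ge1$. Conditioning on the smallest value $\tau$, the probability that $X_a\dots X_n$ begins with a descent and has no peak is
$$
\int_0^x\frac{(1+x-2\tau)^{r-1}}{(r-1)!}\,d\tau=\frac{(1+x)^r-(1-x)^r}{2\,r!}.
$$
Extend $f$ to an odd function on $[-1,1]$, and put $F(v)=2^{1-a}f(2v-1)$. Integrating the last expression against $f$ gives the formula for integers $z=n>a$. After division by $\ff za$, both sides are bounded and holomorphic for $\Rp z>a$, so they agree by Carlson's theorem.
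\end{proof}

\begin{lem}
\label{lem:pq}
For each part $(a,b]$ we have $j+1\le q_{a+j}\le j+2$ for $1\le j<b-a$, and $2\le q_b\le8$. In particular, $q_1,\dots,q_m$ are weights.
\end{lem}
\begin{proof}
If $a=0$, then $\pt_j=1/j!$ for $j\le b$. Otherwise Lemma~\ref{lem:pint} gives, for $1\le j\le b-a$,
$$
j!\,\pt_{a+j}=\int_{1/2}^1F(v)\left(v^j-(1-v)^j\right)dv=\frac1{j+1}\int_{1/2}^1\left(1-v^{j+1}-(1-v)^{j+1}\right)dF(v).
$$
The first integrand is nonincreasing in $j\ge1$ and the second is nondecreasing. This proves the bounds on $q_{a+j}$.

Next, $2/q_b$ is the probability of a peak at $b$, given that $X_1\dots X_b$ has peak set $S\cap[b-1]$. If such a sequence ends in a descent, then it decreases from position $\max(a,1)$ onward. Exchanging its last two entries preserves the peak set and makes it end in an ascent. So the conditional probability of $X_{b-1}<X_b$ is at least $1/2$. Given this as well, $X_b$ has a nondecreasing density, and so $X_b>X_{b+1}$ with probability at least $1/2$.
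\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:peak}]
Take a settled sequence of peak sets with limit profile $P$, and write $t_j=\pt_j|\ff zj|$. By~\eqref{eq:prec}, $E_m(z)=\sum_{j<m}c_j\,\pt_j\,\ff zj$ with $c_{m-1}=1/2$ and $|c_j|\le1$. If $|z|\ge6m$ and $m$ is large, then $t_j\le t_{j+1}/4$ for all $j<m$, so $z$ is not a root. Hence the rescaled roots are bounded. Pass to a subsequence along which their distribution converges, and let $V$ be the potential of the limit. We must prove $V=V_P$ almost everywhere. Up to a negligible normalization, the potentials along the sequence are
$$
V_m(\ze)=\frac1m\log\frac{|E_m(m\ze)|}{\pt_m\,m^m}.
$$

{\em Upper bound.} Fix a nonreal $\ze$ that is not on an oval, and let $z=m\ze$. Let $a$ be the largest cut point with $a\le\Rp z-1$, or $a=0$ if there is none. If $a=m$, then $|E_m(z)|\le m^{O(1)}t_m$ by Lemma~\ref{lem:pint}. Otherwise let $(a,b]$ be the next part, so that $\Rp z<b+1$. We claim that
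\begin{equation}
\label{eq:Eb}
|E_b(z)|\le m^{O(1)}(t_a+t_b).
\end{equation}
For $a=0$ this is clear from the formula for $p(\{b\};z)$. For $a>0$, put $k=b-a$ and $w=z-a$, so that $\Rp w\ge1$. By Lemma~\ref{lem:pint}, the sum in~\eqref{eq:prec} equals
$$
\pm\,\ff za\int_0^1F(v)\sum_{j=1}^{k-1}\binom wj(-v)^j\,dv .
$$
Taylor's formula gives
$$
\sum_{j=0}^{k-1}\binom wj(-v)^j=(1-v)^w-k\binom wk(-v)^k\int_0^1(1-\tau)^{k-1}(1-v\tau)^{w-k}\,d\tau .
$$
The last integrand has modulus at most $1$, because $\Rp w\ge1$ and $1-\tau\le1-v\tau\le1$. Therefore
$$
|E_b(z)|\le\pt_{a-1}\,|\ff za|\left(2+k\left|\binom wk\right|\right).
$$
By Lemma~\ref{lem:pq}, we have $\pt_{a-1}\le m^{O(1)}\pt_a$ and $\pt_a/k!\le m^{O(1)}\pt_b$. This proves~\eqref{eq:Eb}.

For $i\ge b$ and large $m$ we have $q_i\le i-b+8\le|z-i|$, since $|\Ip z|$ has order $m$. So $t_j\le t_m$ for $j\in[b,m]$. Apply~\eqref{eq:prec} to all the parts after $(a,b]$. The term $E_b$ survives only if $(a,b]$ is marked. Thus $|E_m(z)|\le m^{O(1)}t_m$ if $(a,b]$ is unmarked, and
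$$
|E_m(z)|\le m^{O(1)}\,t_m\,(1+Q_a(z))
$$
if it is marked. Lemma~\ref{lem:Q} and~\eqref{eq:stirling} now give $\limsup V_m(\ze)\le V_P(\ze)$. Hence $V\le V_P$ almost everywhere. Since $V$ is subharmonic and $V_P$ is continuous, $V\le V_P$ everywhere.

{\em Equality.} Remove from the plane the segment $[0,1]$, the ovals, and their interiors. On the remaining connected open set, $V-V_P$ is subharmonic and nonpositive. It is harmonic near infinity and vanishes there. By the maximum principle, it is zero throughout this set.

Inside an oval $\cO(\nu,h)$ the function $V_P$ is harmonic. So, by the maximum principle again, it suffices to find one interior point $\xi$ with $V(\xi)\ge V_P(\xi)$. Let $\xi=1-\nu/2$ be the center, let $(a,b]$ be the corresponding marked part, and choose integers $j$ with $j/m\to\xi$. Then $a<j<b$ for large $m$ by Lemma~\ref{lem:Q}(3). All later parts are even, so~\eqref{eq:prec} and~\eqref{eq:pval} give
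$$
|E_m(j)|=|E_b(j)|=\frac12\,j!\,\pt_j .
$$
By Lemma~\ref{lem:pq}, this is within a factor $m^{O(1)}$ of $\pt_a\,\ff ja$. It is therefore within such a factor of the value of $t_mQ_a(z)$ at $z=j+\frac12$. Lemma~\ref{lem:Q}(1) shows that $V_m(j/m)\to V_P(\xi)$, and~\eqref{eq:usc} gives $V(\xi)\ge V_P(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Every sequence has a settled subsequence, so Theorems~\ref{th:main} and~\ref{th:peak} show that every limit has the form $\mu_P$. By Proposition~\ref{prop:realize}, every $\mu_P$ occurs. The support of $\mu_P$ determines the ovals, and an oval determines $(\nu,h)$ through its center $1-\nu/2$ and its width $\nu(1-2y(h))$. So the measures are distinct.
\end{proof}

\section{Comments and open questions}
\label{sec:coq}

{\bf (1) More on peak polynomials.} For peaks we have proved only the convergence of the distribution of the roots. This leaves room for $o(m)$ roots far from the support of $\mu_{P(S)}$, and it does not show that the roots near the real axis are real. We expect statements 2 and 3 of Theorem~\ref{th:main} to hold for $p(S;z)$ as well. What is missing is an analogue of Lemma~\ref{lem:right}.

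\medskip

{\bf (2) Real-rooted descent polynomials.} The constants in Theorem~\ref{th:typical} are certainly far from optimal. Does the proportion of real-rooted descent polynomials converge as $m\to\infty$? More generally, does the number of nonreal roots of a random descent polynomial have a limiting distribution?

\medskip

{\bf (3) The other end of the segment.} Theorem~\ref{th:closure} describes the roots that stay at bounded distance from $0$. By Proposition~\ref{prop:rigid}, the nonreal roots of a typical descent polynomial are instead the ones left over after those near $0,1,\dots,m-L$ are removed. It would be interesting to determine the closure of the set of all differences $z-m$, where $z$ is a root of $d(I;z)$.

\medskip

{\bf (4) Types $B$ and $D$.} The descent enumerators for signed permutations in~\cite[Section 5]{dhios} satisfy recursions similar to~\eqref{eq:rec}, but they involve $2^z$ and are not polynomials. Is there an analogue of Theorem~\ref{th:main} for their zeros of modulus $O(m)$?

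\begin{thebibliography}{99}

\bibitem{ben} F. Bencs, Some coefficient sequences related to the descent polynomial, arXiv:1806.00689.

\bibitem{bkw} S. Beraha, J. Kahane, and N. J. Weiss, Limits of zeroes of recursively defined polynomials, {\em Proc. Nat. Acad. Sci. U.S.A.} 72 (1975), 4209.

\bibitem{bbs} S. Billey, K. Burdzy, and B. E. Sagan, Permutations with given peak set, {\em J. Integer Seq.} 16 (2013), Article 13.6.1.

\bibitem{bft} S. Billey, M. Fahrbach, and A. Talmage, Coefficients and roots of peak polynomials, {\em Exp. Math.} 25 (2016), 165--175; arXiv:1410.8506.

\bibitem{dhios} A. Diaz-Lopez, P. E. Harris, E. Insko, M. Omar, and B. E. Sagan, Descent polynomials, arXiv:1710.11033.

\bibitem{elr} R. Ehrenborg, M. Levin, and M. A. Readdy, A probabilistic approach to the descent statistic, {\em J. Combin. Theory Ser. A} 98 (2002), 150--162.

\bibitem{jm} P. Jiradilok and T. McConville, Roots of descent polynomials and an algebraic inequality on hook lengths, arXiv:1910.14631.

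\bibitem{mac} P. A. MacMahon, {\em Combinatory Analysis}, Cambridge University Press, 1915--1916.

\bibitem{ran} T. Ransford, {\em Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{st} E. B. Saff and V. Totik, {\em Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{sok} A. D. Sokal, Chromatic roots are dense in the whole complex plane, {\em Combin. Probab. Comput.} 13 (2004), 221--261.

\bibitem{sze} G. Szeg\H o, \"Uber eine Eigenschaft der Exponentialreihe, {\em Sitzungsber. Berl. Math. Ges.} 23 (1924), 50--64.

\end{thebibliography}

\end{document}
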